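\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}

\newtheorem{X}{X}[section]
\newtheorem{lemma}[X]{Lemma}
\newtheorem{proposition}[X]{Proposition}
\newtheorem{theorem}[X]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[X]{Remark}

\title[On Vaughan's approximation: A short proof]{On Vaughan's approximation: A short proof of the first moment estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Fiorilli's estimates for the mean error made in replacing $\psi(x;q,a)$ with Vaughan's approximation, both in a dyadic range and in the full range of moduli. The two quantities are subtracted before averaging over $q$, so that neither of their averages has to be evaluated. The sums with and without the condition $(q,a)=1$ are treated at once, under a slightly weaker hypothesis.
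\end{abstract}
\maketitle

\section{Introduction}

When the residue class is fixed and no absolute values are taken, the error term for primes in arithmetic progressions can be averaged over moduli lying outside the Bombieri--Vinogradov range. This was discovered by Fouvry \cite{Fo} and by Bombieri, Friedlander and Iwaniec \cite{BFI}, who applied it to the Titchmarsh divisor problem. The following is a special case of their results.

\begin{theorem}[{\cite[Theorem 9]{BFI}, \cite{Fo}}]
\label{theorem BFI}
Fix an integer $a\neq 0$ and $C>0$. For $y\geq 2$ and $Q\leq y^{\frac12}$,
$$ \sum_{\substack{q\leq Q\\ (q,a)=1}} \left(\psi(y;q,a)-\frac y{\phi(q)}\right) \ll_{a,C} \frac y{(\log y)^C}. $$
\end{theorem}

For the largest moduli a bias appears. Let $\psi^*(x;q,a)$ be the sum of $\Lambda(n)$ over the positive integers $n\equiv a \bmod q$ with $a<n\leq x$. Fiorilli \cite{Fi1} determined the mean of $\psi^*(x;q,a)-\psi(x)/\phi(q)$ over the $q\leq x/M$ coprime to $a$, for $M\leq(\log x)^{O(1)}$. It is negative for large $M$ if $a$ has at most one prime factor, and otherwise it tends to zero as $M\to\infty$.

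He then showed in \cite{Fi2} that this bias is accounted for by Vaughan's approximation \cite{V1,V2}. With $c_r(n):=\sum_{1\leq h\leq r,\,(h,r)=1}e(hn/r)$ denoting Ramanujan's sum, this approximation is defined for $R\geq 1$ by
$$ \rho_R^*(x;q,a):=\sum_{\substack{\max(0,a)<n\leq x\\ n\equiv a \bmod q}}F_R(n), \hspace{1.5cm} F_R(n):=\sum_{r\leq R}\frac{\mu(r)}{\phi(r)}c_r(n). $$
The function $F_R$ had been used earlier by Heath-Brown \cite{HB} as a model for $\Lambda$.

Our purpose is to give a simpler proof of the main theorem of \cite{Fi2}, which concerns dyadic ranges of $q$, and of its companion for the full range. We state each of them with a coprimality condition depending on a parameter $b$. Write $a':=\prod_{p\mid a}p$.

\begin{theorem}
\label{theorem dyadic}
Fix $A,B\geq 1$. Suppose that $0<|a|\leq x/(\log x)^{A+B+1}$, that $b$ is a positive divisor of $a'$, and that $1\leq M\leq(\log x)^A$ and $2bM\leq R\leq x^{\frac12}$. Then
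$$ \frac1{\frac{\phi(b)}b\frac x{2M}}\sum_{\substack{\frac x{2M}<q\leq\frac xM\\ (q,b)=1}}\left(\psi^*(x;q,a)-\rho_R^*(x;q,a)\right)\ll_{A,B}\frac1{(\log x)^B}. $$
\end{theorem}

The case $b=1$ is \cite[Theorem 1.5 (i)]{Fi2}. The case $b=a'$ is part (ii) of that theorem, with the hypothesis $2|a|M\leq R$ relaxed to $2a'M\leq R$.

For the second statement, let $\delta_P$ be $1$ or $0$ according as $P$ holds or not, and put
$$ \eta(y):=\exp\bigg(c\frac{(\log y)^{\frac35}}{(\log\log y)^{\frac15}}\bigg)\quad (y\geq 5),\hspace{1.5cm}\eta(y):=1\quad(0<y<5), $$
where $c>0$ is the absolute constant in \eqref{equation Walfisz} below.

\begin{theorem}
\label{theorem full}
Fix $A,B\geq1$, an integer $a\neq0$ and a positive divisor $b$ of $a'$. If $1\leq M\leq(\log x)^A$ and $bM\leq R\leq x^{\frac12}/(\log x)^{A+B}$, then
\begin{multline*}
\frac1{\frac{\phi(b)}b\frac xM}\sum_{\substack{q\leq\frac xM\\ (q,b)=1}}\left(\psi^*(x;q,a)-\rho_R^*(x;q,a)\right)\\
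=\delta_{b=a'}\frac{\phi(|a|)}{|a|}\frac MR\Big(\log\frac x{R^2}+2\gamma-3+\sum_{p\mid a}\frac{p+1}{p-1}\log p\Big)\\
+O_a\bigg(\frac{M\log x}{R^{\frac32}\eta(R)}\bigg)+O_{a,A,B}\left(\frac1{(\log x)^B}\right).
\end{multline*}
\end{theorem}

Since $a'=1$ exactly when $a=\pm1$, the case $b=1$ is \cite[Theorem 1.7 (i)]{Fi2}. The case $b=a'$ is part (ii), with $|a|M\leq R$ relaxed to $a'M\leq R$.

We now describe where the simplification lies. In \cite{Fi2}, the averages of $\psi^*$ and of $\rho_R^*$ are evaluated one at a time, and their main terms are then seen to cancel. In the full range this requires an asymptotic formula from \cite{Fi1}, and four lemmas on multiplicative functions which reproduce its constants. A second evaluation is needed for $(q,a)=1$. La Bret\`eche and Fiorilli \cite[Section 3]{BF} later extended the bound for large moduli to general sequences, without a coprimality condition. They also evaluate the two averages separately, and they do not treat the full range.

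We use two observations instead. The first is that the density of $\Lambda-F_R$ in the class $a\bmod k$ is a sum over the divisors of $k$ which exceed $R$ (Lemma \ref{lemma density}). The cancellation therefore takes place at each modulus, and the terms which cancel never have to be summed. In Theorem \ref{theorem dyadic} the sums over divisors are empty, apart from a boundary term. In Theorem \ref{theorem full} they produce the tail of a single convergent series.

The second observation is that, unlike the condition $(q,b)=1$, the condition $d\mid q$ preserves the symmetry of the equation $n=a+qs$, which becomes $n=a+dks$. If the sum over $d\mid b$ is left until the end, then only one half of one hyperbola has to be considered. The main terms for all $b$ are then read off from the finite product \eqref{equation H}.

\begin{remark}
The tools themselves are classical. The distribution of $F_R$ in progressions is known from \cite{HB} and \cite[Theorem 1]{V1} (see also \cite[Lemma 2.2 and Remark 2.3]{Fi2}); we include a proof. The passage from $q$ to the complementary divisor is Hooley's \cite{Ho} form of Dirichlet's device. It is used in \cite{Fi1,Fi2,BF}, and is combined with M\"obius inversion in \cite[Lemma 5.1]{Fi2}. Lemma \ref{lemma tail} is a one-step version of the convolution arguments in \cite[Section 3]{Fi2}, and the dissection in Lemma \ref{lemma endpoints} is standard in the Titchmarsh divisor problem.
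\end{remark}

\begin{remark}
The only non-elementary result used for Theorem \ref{theorem dyadic} is the Siegel--Walfisz theorem. For Theorem \ref{theorem full} we also quote Walfisz's estimate \eqref{equation Walfisz} and Theorem \ref{theorem BFI}. Both underlie the proof in \cite{Fi2} as well, where the latter is needed for moduli up to $x/(\log x)^{O(1)}$ rather than $x^{\frac12}$. We do not simplify their proofs. An input such as Theorem \ref{theorem BFI} cannot be avoided, because the case $M=1$ of Theorem \ref{theorem full} implies the estimate of \cite{Fo,BFI} for the Titchmarsh divisor problem (see \cite[Remark 1.9]{Fi2}). No result of \cite{Fi1,Fi2,BF} is used.
\end{remark}

\section{The average over large moduli}

From now on $x$ is large in terms of the fixed parameters, $L:=\log x$, and $b$ is a positive divisor of $a'$. Summation variables are positive integers. We set $f:=\Lambda-F_R$ and
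$$ E(q):=\psi^*(x;q,a)-\rho_R^*(x;q,a)=\sum_{\substack{s\geq1\\ 0<a+qs\leq x}}f(a+qs), $$
which vanishes for $q>x+|a|$. The primes enter only through the remainder
$$ \Delta(y;k):=\psi(y;k,a)-\delta_{(k,a)=1}\frac y{\phi(k)}. $$
For any $C>0$ we have, uniformly in $a$, $k$ and $0\leq y\leq x$,
\begin{equation}
\label{equation SW}
\Delta(y;k)\ll_C\frac x{L^C}\quad\text{if }(k,a)=1;\hspace{1.5cm}0\leq\Delta(y;k)\leq L\quad\text{if }(k,a)>1.
\end{equation}
The first bound is the Siegel--Walfisz theorem \cite[Corollary 5.29]{IK}. The second holds because if $p\mid(k,a)$, then every prime power in the class $a\bmod k$ is a power of $p$.

Define
$$ g(r):=\frac{\mu(r)c_r(a)}{\phi(r)},\hspace{1.5cm}D(k):=\frac1k\sum_{\substack{r\mid k\\ r>R}}g(r). $$
The function $g$ is multiplicative and supported on squarefree integers, with $g(p)=-1$ for $p\mid a$ and $g(p)=1/(p-1)$ for $p\nmid a$. As $|g|\leq1$ and $k$ has at most $k/R$ divisors exceeding $R$,
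\begin{equation}
\label{equation D}
D(k)=0\quad\text{for }k\leq R;\hspace{1.5cm}|D(k)|\leq\frac1R\quad\text{for all }k.
\end{equation}

\begin{lemma}
\label{lemma density}
For $k\geq1$ and $y\geq0$ we have, with an absolute implied constant,
$$ \sum_{\substack{n\leq y\\ n\equiv a\bmod k}}f(n)=yD(k)+\Delta(y;k)+O(R). $$
\end{lemma}

\begin{proof}
Recall that $c_r(n)=\sum_{m\mid(r,n)}m\mu(r/m)$. The conditions $m\mid n$ and $n\equiv a\bmod k$ define either one residue class or the empty set. Hence for some $\beta$ independent of $y$,
$$ \sum_{\substack{n\leq y\\ n\equiv a\bmod k}}c_r(n)=\beta y+O(\sigma(r)), $$
where $\sigma(r):=\sum_{m\mid r}m$. Along the progression, $e(hn/r)$ with $(h,r)=1$ is constant if $r\mid k$, and has bounded partial sums if $r\nmid k$. Letting $y\to\infty$, we find that $\beta=\delta_{r\mid k}c_r(a)/k$. Since
$$ \sum_{r\leq R}\frac{\mu^2(r)\sigma(r)}{\phi(r)}=\sum_{r\leq R}\mu^2(r)\sum_{m\mid r}\frac{2^{\omega(m)}}{\phi(m)}\leq R\prod_p\left(1+\frac2{p(p-1)}\right)\ll R, $$
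it follows that
$$ \sum_{\substack{n\leq y\\ n\equiv a\bmod k}}F_R(n)=\frac yk\sum_{\substack{r\mid k\\ r\leq R}}g(r)+O(R). $$
On the other hand $\sum_{r\mid k}g(r)=\prod_{p\mid k}(1+g(p))=\delta_{(k,a)=1}k/\phi(k)$, so that
$$ \psi(y;k,a)=\frac yk\sum_{r\mid k}g(r)+\Delta(y;k). $$
The lemma is the difference of the last two displays.
\end{proof}

\begin{proposition}
\label{proposition large}
Fix $A,C\geq1$. If $1\leq N\leq2L^A$, $0<|a|\leq x/N$ and $bN\leq R\leq x^{\frac12}$, then
$$ \sum_{\substack{q>\frac xN\\ (q,b)=1}}E(q)\ll_{A,C}\frac x{L^C}+|a|. $$
\end{proposition}

\begin{proof}
Put $y_s:=a+sx/N\geq0$. For $n=a+qs$, the conditions $q>x/N$ and $d\mid q$ say that $n>y_s$ and $n\equiv a\bmod ds$. By M\"obius inversion, our sum equals
$$ \sum_{d\mid b}\mu(d)\sum_{\substack{s\geq1\\ y_s<x}}\ \sum_{\substack{y_s<n\leq x\\ n\equiv a\bmod ds}}f(n), $$
and $y_s<x$ forces $s<N+1$. Apply Lemma \ref{lemma density} with $k=ds$ at both endpoints, and bound $\Delta$ by \eqref{equation SW}. Since $(ds,a)=1$ is possible only for $d=1$, the remainders add up to
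$$ \ll_{A,C}N\frac x{L^{A+C}}+\tau(b)N(R+L)\ll_{A,C}\frac x{L^C}, $$
where we used $\tau(b)\leq2b^{\frac12}\leq2x^{\frac14}$.

The main terms are $(x-y_s)D(ds)$. By \eqref{equation D} they vanish for $s\leq N$, because then $ds\leq R$. At most one other value of $s$ occurs. It satisfies $x-y_s\leq|a|$, so by \eqref{equation D} it contributes at most $\tau(b)|a|/R\leq|a|$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem dyadic}]
The sum in the theorem is the difference of the sums in Proposition \ref{proposition large} for $N=2M$ and $N=M$. Choosing $C=A+B+1$, we see that it is $\ll_{A,B}x/L^{A+B+1}$. It is being divided by $\frac{\phi(b)}b\frac x{2M}\gg x/L^{A+1}$.
\end{proof}

\section{The tail of a multiplicative series}

In the rest of the paper $a$ is fixed, and $\kappa:=\phi(|a|)/|a|$. Walfisz \cite[Chapter V]{Wa} proved that for a suitable absolute constant $c>0$ in the definition of $\eta$,
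\begin{equation}
\label{equation Walfisz}
\sum_{n\leq u}\mu^2(n)=\frac u{\zeta(2)}+O\bigg(\frac{u^{\frac12}}{\eta(u)}\bigg)\hspace{1.5cm}(u>0),
\end{equation}
the range $u<5$ being trivial. The function $\eta$ is nondecreasing. Moreover $u^{\frac14}/\eta(u)$ is increasing both for $u<5$ and for large $u$, and is of order $1$ in between. Hence
\begin{equation}
\label{equation eta}
\eta(u)\ll m^{\frac14}\eta(u/m)\hspace{1.5cm}(u>0,\ m\geq1).
\end{equation}

\begin{lemma}
\label{lemma tail}
For $y>0$ and $\lambda\in\mathbb R$,
$$ \sum_{\substack{t>y\\ (t,a)=1}}\frac{\mu^2(t)}{t\phi(t)}\Big(\lambda-2\log\frac ty\Big)=\frac{\kappa(\lambda-2)}y+O_a\bigg(\frac{1+|\lambda|}{y^{\frac32}\eta(y)}\bigg). $$
\end{lemma}

\begin{proof}
Let $w(t):=\delta_{(t,a)=1}\mu^2(t)t/\phi(t)$. Comparing Euler factors shows that $w=h*\mu^2$, where
$$ \sum_{m\geq1}\frac{h(m)}{m^z}=\prod_{p\mid a}\left(1+\frac1{p^z}\right)^{-1}\prod_{p\nmid a}\left(1+\frac1{(p-1)(p^z+1)}\right). $$
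For $j\geq1$, $|h(p^j)|$ equals $1$ if $p\mid a$ and $1/(p-1)$ otherwise, so this series converges absolutely for $z>0$. Its value at $z=1$ is $\kappa\zeta(2)$. By \eqref{equation Walfisz} and \eqref{equation eta}, for all $u>0$,
$$ \sum_{t\leq u}w(t)=\sum_{m\geq1}h(m)\sum_{n\leq u/m}\mu^2(n)=\kappa u+O\bigg(\frac{u^{\frac12}}{\eta(u)}\sum_{m\geq1}\frac{|h(m)|}{m^{\frac14}}\bigg). $$
Now sum by parts against $v(u):=u^{-2}(\lambda-2\log(u/y))$. The main term is $\kappa\int_y^\infty v(u)\,du=\kappa(\lambda-2)/y$, and the error is
\[ \ll_a\frac1{\eta(y)}\bigg(y^{\frac12}|v(y)|+\int_y^\infty u^{\frac12}|v'(u)|\,du\bigg)\ll\frac{1+|\lambda|}{y^{\frac32}\eta(y)}.\qedhere \]
\end{proof}

\section{The complete sum}

In view of Proposition \ref{proposition large}, it remains to sum $E(q)$ with no restriction on the size of $q$. We first let the endpoint in Theorem \ref{theorem BFI} move with the modulus.

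\begin{lemma}
\label{lemma endpoints}
For any fixed $C\geq1$,
$$ \sum_{k\leq x^{\frac12}}\left(\Delta(x;k)-\Delta(k^2;k)\right)\ll_{a,C}\frac x{L^C}. $$
\end{lemma}

\begin{proof}
Theorem \ref{theorem BFI} and the second bound in \eqref{equation SW} give
\begin{equation}
\label{equation fixed endpoint}
\sum_{k\leq Q}\Delta(y;k)\ll_{a,C}\frac x{L^{2C+2}}\hspace{1.5cm}(Q^2\leq y\leq x).
\end{equation}
This disposes of the terms $\Delta(x;k)$. For the others, cut $(0,x^{\frac12}]$ into $J:=\lceil L^{C+2}\rceil$ intervals $(U,V]$ of equal length. If $k\in(U,V]$, then $0\leq V^2-k^2\leq2x/J$. The trivial bounds $\Lambda(n)\leq L$ and $k/\phi(k)\ll L$ therefore give
$$ \Delta(k^2;k)=\Delta(V^2;k)+O\left(\frac{xL}{Jk}\right). $$
These errors sum to $O(xL^2/J)$. The sum of $\Delta(V^2;k)$ over each of the $J$ intervals is $\ll_{a,C}x/L^{2C+2}$, by \eqref{equation fixed endpoint} with $y=V^2$ and $Q=U,V$.
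\end{proof}

\begin{proposition}
\label{proposition complete}
Fix $C\geq1$. For $d\mid a'$ and $1\leq R\leq x^{\frac12}$,
$$ \sum_{q\equiv0\bmod d}E(q)=x\sum_{r>R}\frac{g(r)}{[d,r]}\Big(\log\frac{dx}{[d,r]^2}+2\gamma-1\Big)+O_{a,C}\Big(Rx^{\frac12}+\frac x{L^C}\Big), $$
where $[d,r]$ is the least common multiple of $d$ and $r$.
\end{proposition}

\begin{proof}
The left hand side is the sum of $f(a+dks)$ over all $k,s\geq1$ with $0<a+dks\leq x$, which is symmetric in $k$ and $s$. For a given $k$, the terms with $s>k$ correspond to the $n\equiv a\bmod dk$ with $\max(0,a+dk^2)<n\leq x$. We replace this lower limit by $dk^2$ and discard the diagonal $s=k$. This affects $O_a(1)$ terms for each of $O_a(x^{\frac12})$ values of $k$, and $|f(n)|\leq R+L$ for $n\leq x$. Thus
\begin{align*}
\sum_{q\equiv0\bmod d}E(q)&=2\sum_{k\leq(x/d)^{\frac12}}\ \sum_{\substack{dk^2<n\leq x\\ n\equiv a\bmod dk}}f(n)+O_a\big(x^{\frac12}(R+L)\big)\\
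&=2\sum_{k\leq(x/d)^{\frac12}}(x-dk^2)D(dk)+O_{a,C}\Big(Rx^{\frac12}+\frac x{L^C}\Big).
\end{align*}
In the second line we applied Lemma \ref{lemma density}, and bounded the terms involving $\Delta$ by Lemma \ref{lemma endpoints} if $d=1$, and by the second part of \eqref{equation SW} if $d>1$.

Insert the definition of $D(dk)$, and for each $r>R$ write $dk=[d,r]j$. The main term becomes
$$ x\sum_{r>R}\frac{g(r)}{[d,r]}P\bigg(\frac{(dx)^{\frac12}}{[d,r]}\bigg),\hspace{1cm}\text{where}\quad P(Y):=2\sum_{j\leq Y}\left(\frac1j-\frac j{Y^2}\right). $$
For all $Y>0$ we have $P(Y)=2\log Y+2\gamma-1+O(Y^{-\frac12})$. Indeed the error is $O(1/Y)$ when $Y\geq1$, while for $Y<1$ we have $P(Y)=0$ and $1+|\log Y|\ll Y^{-\frac12}$. This gives the stated main term, with an error $\ll x^{\frac34}\sum_{r\geq1}|g(r)|r^{-\frac12}\ll_ax^{\frac34}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem full}]
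Take $C=A+B$, so that $Rx^{\frac12}\leq x/L^C$. Throughout this proof, $\mathcal E$ stands for a quantity of the form
$$ O_a\bigg(\frac{xL}{R^{\frac32}\eta(R)}\bigg)+O_{a,A,B}\left(\frac x{L^{A+B}}\right). $$
In Proposition \ref{proposition complete}, write each squarefree $r$ as $\ell t$ with $\ell\mid a'$ and $(t,a)=1$. Then $g(r)=\mu(\ell)\mu^2(t)/\phi(t)$ and $[d,r]=d\ell t/(d,\ell)$. The sum over $t$ is given by Lemma \ref{lemma tail}, with
$$ y=\frac R\ell,\hspace{1.5cm}\lambda=\log\frac x{R^2}+\log\frac{(d,\ell)^2}d+2\gamma-1\ll_aL. $$
As $\eta(R/\ell)\gg_a\eta(R)$ by \eqref{equation eta}, we obtain
$$ \sum_{q\equiv0\bmod d}E(q)=\frac{\kappa x}R\sum_{\ell\mid a'}\mu(\ell)\frac{(d,\ell)}d\Big(\log\frac x{R^2}+2\gamma-3+\log\frac{(d,\ell)^2}d\Big)+\mathcal E. $$
Multiply by $\mu(d)$, sum over $d\mid b$, and remove the moduli $q>x/M$ using Proposition \ref{proposition large} with $N=M$. The result is
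\begin{equation}
\label{equation final}
\sum_{\substack{q\leq\frac xM\\ (q,b)=1}}E(q)=\frac{\kappa x}R\Big(H(0)\Big(\log\frac x{R^2}+2\gamma-3\Big)+H'(0)\Big)+\mathcal E,
\end{equation}
where
\begin{equation}
\label{equation H}
H(z):=\sum_{d\mid b}\sum_{\ell\mid a'}\mu(d)\mu(\ell)\frac{(d,\ell)}d\bigg(\frac{(d,\ell)^2}d\bigg)^z=\delta_{b=a'}\prod_{p\mid a}\left(p^z-p^{-1-z}\right).
\end{equation}
To see the last equality, factor the double sum over the primes dividing $a$. A prime $p\nmid b$ gives the factor $1-1$, and a prime $p\mid b$ gives the factor $1-1-p^{-1-z}+p^z$.

Hence $H$ vanishes identically unless $b=a'$. In that case $\phi(b)/b=\kappa$, and
$$ H(0)=\kappa,\hspace{1.5cm}H'(0)=\kappa\sum_{p\mid a}\frac{p+1}{p-1}\log p. $$
Dividing \eqref{equation final} by $\frac{\phi(b)}b\frac xM$ and using $M\leq L^A$ completes the proof.
\end{proof}

\end{document}
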